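\documentclass[a4paper, oneside, 12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[text={148mm,215mm}, centering]{geometry}
\usepackage{enumitem}
\usepackage{mathtools, amssymb, amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{unmarked-theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Path}{Path}

\begin{document}

\title{The core of a one-sided Markov shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible, positive recurrent, one-sided Markov shifts with finitely or countably many states, up to measure-preserving isomorphism.
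A Markov chain determines an indexed span, and the splittings of this span, which are delta lenses, determine a quotient chain that we call the core.
We show that two shifts are isomorphic exactly when their cores are isomorphic as weighted graphs.
For finite chains this decides isomorphism in polynomial time, without assuming the bunchy factor conjecture.
We also deduce that this conjecture is equivalent to the $O(G)$ conjecture of Ashley, Marcus, and Tuncel.
\end{abstract}

\maketitle

\section{Introduction}

Friedman and Ornstein \cite{FriedmanOrnstein} proved in 1970 that mixing two-sided Markov shifts on finitely many states are classified by entropy.
One-sided shifts are far more rigid, because an isomorphism must respect the weighted tree of preimages of a point \cite{ParryWalters}.
In 1997, Ashley, Marcus, and Tuncel \cite{AMT} classified those with finitely many states, and in 2004, Rubshtein \cite{Rubshtein} treated countable chains in which every state has the same list of transition probabilities.
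Two problems remained.
What is the classification for an arbitrary countable chain?
And for finite chains, can isomorphism be decided efficiently?

This paper answers both questions by establishing the following bijection between isomorphism classes (Theorem~\ref{theorem:main}).
\begin{center}
    one-sided Markov shifts
    \qquad $\leftrightsquigarrow$ \qquad
    reduced chains
\end{center}
We use the language of Clarke's Grothendieck construction for delta lenses \cite{Clarke}, in which a functor is viewed as an indexed span, and a choice of lifts as a section of its source leg.

\subsection{Overview of the main result}

A \emph{chain} $G$ is a countable, strongly connected directed graph whose edges are weighted by the transition probabilities of a positive recurrent random walk.
It determines a one-sided Markov shift $X_G$.

Two vertices are \emph{bisimilar} if the weighted trees of paths leaving them are isomorphic.
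The \emph{type} of an edge records its weight and the bisimilarity classes of its ends.
The edges of a type $u \colon I \to J$ form a span
\begin{equation}
\label{equation:span}
    F(I) \xleftarrow{\quad s \quad} F(u) \xrightarrow{\quad t \quad} F(J)
\end{equation}
between two bisimilarity classes.
A \emph{splitting} is a section $\sigma$ of $s$, and it gives a function $t\sigma \colon F(I) \to F(J)$.
Composites of such functions are called \emph{transports}.

Two bisimilar vertices form a \emph{stable} pair if, after any transport, they can still be identified by a further transport.
The \emph{core} of $G$ is the quotient of $G$ by this relation, and $G$ is \emph{reduced} if the relation is equality.

\begin{unmarked-theorem}
    Every chain $G$ satisfies $X_G \cong X_{\core G}$.
    Two chains satisfy $X_G \cong X_H$ if and only if $\core G$ and $\core H$ are isomorphic weighted graphs.
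    For finite chains, this can be decided in polynomial time.
\end{unmarked-theorem}

\subsection{A proof sketch}

An isomorphism of shifts preserves the types of edges.
Among edges of the same type, however, it may choose a matching that depends on the entire past.
It is therefore natural to keep the span \eqref{equation:span} fixed and to consider all of its splittings together.

The decisive property of splittings is that they can be altered at a single vertex.
Such an alteration shows that $t\sigma$ is independent of $\sigma$ up to stability.
Hence each type acts on the stability classes by a function, and the core is well defined.

Any finite part of a stability class can be sent to one vertex by a transport.
This transport may use different splittings of the same type at different times, so it need not come from a single colouring of $G$.
We use a long marker word to tell the time.
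The result is a sliding block code $X_G \to X_{\core G}$, and a zero--one argument shows that it is invertible.

Conversely, the value of a measurable function is almost determined by a long enough final segment of a path.
It follows that an isomorphism can match one vertex with two others only when those two form a stable pair.
Between reduced chains, it therefore induces a bijection on vertices.

\subsection{Outline and contributions}

In Section~\ref{sec:chains}, we recall chains and coverings, give a criterion for a covering to be invertible, and describe splittings as delta lenses.

In Section~\ref{sec:core}, we construct the core.
The main step is Theorem~\ref{theorem:exchange}, which compares two splittings that differ at one vertex.

In Section~\ref{sec:classification}, we show that a chain and its core have isomorphic shifts (Theorem~\ref{theorem:coding}), and that the core is an invariant (Theorem~\ref{theorem:rigidity}).
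Together these give the classification, along with a description of the tree-adapted factors.

In Section~\ref{sec:examples}, we give four applications:
\begin{itemize}
    \item a polynomial-time isomorphism test for finite chains;
    \item criteria for a shift to be Bernoulli, or to have a finite presentation;
    \item the classification of random walks on finite groups;
    \item the equivalence of the $O(G)$ and bunchy factor conjectures.
\end{itemize}

\subsection{Context and related work}

The invariant of Ashley, Marcus, and Tuncel \cite{AMT} is effectively computable.
Their $O(G)$ conjecture, which generalises the road colouring problem, was proposed in order to simplify it.
After Trahtman's proof of the road colouring theorem \cite{Trahtman}, MacDonald \cite{MacDonald} introduced bunchy graphs and the bunchy factor conjecture.
She showed that her conjecture implies the $O(G)$ conjecture, and gave polynomial-time algorithms whose application to general graphs depends on it.
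Further cases were proved by Morrison \cite{Morrison}.
We prove neither conjecture; we show that the classification and the algorithm do not need them.

For a finite graph with uniform weights, the core is the stability quotient of MacDonald's maximal bunchy factor.
In that case the object is hers, and our contribution is the unconditional proof that it is a complete invariant.

For countable chains, the closest earlier results are those of Rosenblatt \cite{Rosenblatt} on representations by independent random variables, and the classification by Rubshtein \cite{Rubshtein}.
In our terms, both concern chains with a single bisimilarity class.
To our knowledge, neither a classification of all positive recurrent chains nor an unconditional polynomial-time test has been given before.

Several of our tools are adapted from elsewhere.
Stability for a fixed colouring is due to Culik, Karhum\"aki, and Kari \cite{CKK}.
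The observation that two maximal incompressible sets differing in one point yield a stable pair is used by Trahtman \cite{Trahtman}.
Adler, Goodwyn, and Weiss \cite{AGW} already avoided the road colouring problem by passing to a larger presentation of the shift.
Markers are standard in ergodic theory, as is our estimate on early repetitions of a word (compare \cite{OrnsteinWeiss}).
The term \emph{tree-adapted} is from Hoffman and Rudolph \cite{HoffmanRudolph}.
For recent work on the colourings of a fixed graph, see \cite{DAngeliRodaro, VolkovZhu}.

\section{Chains and their splittings}
\label{sec:chains}

In this section, we fix our conventions for Markov shifts and introduce the indexed span of a chain.
We assume only basic facts about positive recurrent Markov chains, conditional measures, and the ergodic theorem.
Graphs may have loops and parallel edges, and \emph{countable} includes finite.

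\subsection{Chains and shifts}

\begin{definition}
    A \emph{chain} $G$ is a countable, strongly connected directed graph, with source and target maps $s$ and $t$, together with a weight $p(e) > 0$ for each edge $e$, such that:
    \begin{enumerate}[label=(C\arabic*)]
        \item the weights of the edges leaving each vertex sum to $1$;
        \item the resulting random walk has a stationary probability vector $\pi_G$.
    \end{enumerate}
\end{definition}

The vector $\pi_G$ is unique and strictly positive.
The weight $p(\gamma)$ of a finite path is the product of the weights of its edges.

Let $X_G$ be the space of left-infinite paths $\omega = \cdots e_3 e_2 e_1$, and write $t\omega$ for the terminal vertex $t(e_1)$.
The set $[\gamma]$ of paths ending in $\gamma$ is given the measure $\mu_G[\gamma] = \pi_G(s\gamma)\,p(\gamma)$.
The map $T$ that deletes the last edge preserves $\mu_G$ and is ergodic.
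We write $X_G \cong X_H$ if there is an isomorphism of measure spaces, modulo null sets, that commutes with $T$.

Read from right to left, $X_G$ is the usual one-sided shift of the time-reversed walk.
Thus every irreducible, positive recurrent, one-sided Markov shift is isomorphic to some $X_G$.

We use the Markov property in the following form.
If $E$ is a measurable set of paths ending at $x$, and $\gamma$ is a finite path from $x$, then
\begin{equation}
\label{equation:markov}
    \mu_G\{\omega\gamma \mid \omega \in E\} = \mu_G(E)\,p(\gamma).
\end{equation}
In particular, the conditional measure on $T^{-1}\omega$ gives mass $p(e)$ to $\omega e$.
Moreover, a property that holds almost everywhere holds simultaneously at all finite extensions $\omega\gamma$ of almost every $\omega$.

\subsection{Coverings}

\begin{definition}
    A \emph{covering} $f \colon G \to H$ of chains is a weight-preserving graph morphism that maps the edges leaving $x$ bijectively to the edges leaving $fx$, for each vertex $x$.
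\end{definition}

A path $\gamma$ from $fx$ has a unique lift from $x$, whose terminal vertex we denote by $x \cdot \gamma$.
The image of $\pi_G$ under $f$ is stationary, so it equals $\pi_H$.
Hence $f$ induces a measure-preserving map $X_G \to X_H$, also written $f$, that commutes with $T$.
We call the covering \emph{invertible} if this map is an isomorphism.

\begin{example}
    For $L \geq 1$, the \emph{block chain} $G^{[L]}$ has the paths of length $L$ in $G$ as vertices.
    Its edges are the paths of length $L+1$, each weighted by its last edge.
    Taking the last vertex and the last edge defines an invertible covering $G^{[L]} \to G$.
\end{example}

\begin{lemma}
\label{lemma:majority}
    Let $f \colon G \to H$ be a covering.
    Suppose that some path $W$ in $H$ and some vertex $y$ of $G$ satisfy
    \[
        \mu_G\{\omega \mid f\omega \in [W],\ t\omega = y\} > \tfrac{1}{2}\,\mu_H[W].
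    \]
    Then $f$ is invertible.
\end{lemma}
\begin{proof}
    Let $\rho_\zeta(x)$ be the conditional probability that $t\omega = x$, given $f\omega = \zeta$.
    By \eqref{equation:markov} and unique lifting,
    \[
        \rho_{\zeta e}(x') = \sum_{x \,:\, x \cdot e = x'} \rho_\zeta(x)
    \]
    for almost every $\zeta$ and every edge $e$ leaving $t\zeta$.
    The function $\theta(\omega) = \rho_{f\omega}(t\omega)$ therefore satisfies $\theta \geq \theta \circ T$.
    Both sides have the same integral, so they agree almost everywhere, and $\theta$ is constant by ergodicity.

    The hypothesis gives $\rho_\zeta(y) > 1/2$ on a set of positive measure, so this constant exceeds $1/2$.
    Almost surely, then, $t\omega$ is the unique vertex to which $\rho_{f\omega}$ gives mass more than $1/2$.
    Applying this to each $T^k\omega$ recovers all vertices of $\omega$ measurably from $f\omega$, and unique lifting recovers the edges.
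\end{proof}

\subsection{Splittings as delta lenses}

A relation $\mathcal{R}$ on the vertices of a weighted graph is a \emph{bisimulation} if, whenever $x \mathrel{\mathcal{R}} y$, there is a weight-preserving bijection between the edges leaving $x$ and those leaving $y$ under which corresponding targets are related by $\mathcal{R}$.
The union of all bisimulations is a bisimulation and an equivalence relation, called \emph{bisimilarity}.
To compare two chains we use their disjoint union, which does not change bisimilarity within either chain.

The \emph{type} of an edge $e$ is the triple $\tau(e) = (I, p(e), J)$, where $I$ and $J$ are the bisimilarity classes of $s(e)$ and $t(e)$.
The classes and types are the vertices and edges of a graph $B$, and $\tau \colon G \to B$ is a graph morphism.
A covering preserves types, since the relation $\{(x, fx)\}$ is a bisimulation.

Let $F(I)$ and $F(u)$ be the fibres of $\tau$ over a class $I$ and a type $u \colon I \to J$, so that we have the span \eqref{equation:span}.
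Every vertex in $F(I)$ is the source of the same number $d(u)$ of edges of type $u$, and $1 \leq d(u) \leq 1/p(u)$.
A \emph{splitting} of $u$ is a function $\sigma \colon F(I) \to F(u)$ with $s\sigma = 1$.
A span with a splitting is a \emph{split multivalued function} in the sense of \cite{Clarke}.

Write $\Path(G)$ for the free category on $G$.
A \emph{delta lens} structure on the functor $\tau \colon \Path(G) \to \Path(B)$ chooses, for each vertex $x$ and each path from $\tau x$, a lift starting at $x$, compatibly with identities and composition.
The following is a special case of Clarke's correspondence.

\begin{proposition}[{\cite{Clarke}}]
    Delta lens structures on $\tau$ correspond bijectively to choices of a splitting for each type.
\end{proposition}
\begin{proof}
    The chosen lifts of an edge $u$ of $B$ form a splitting of $u$.
    Since $\Path(B)$ is free, arbitrary splittings of its edges extend uniquely to all paths by composition.
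\end{proof}

If we first pull $\tau$ back along a path $u_1 \cdots u_\ell$ in $B$, then a delta lens structure is a sequence of splittings $\sigma_1, \dots, \sigma_\ell$ of $u_1, \dots, u_\ell$.
These are chosen independently, even when a type is repeated.

\begin{definition}
    A \emph{transport} along a path $u_1 \cdots u_\ell \colon I \to J$ in $B$, where $\ell \geq 0$, is a function
    \[
        (t\sigma_\ell) \circ \cdots \circ (t\sigma_1) \colon F(I) \longrightarrow F(J)
    \]
    in which each $\sigma_j$ is a splitting of $u_j$.
\end{definition}

Transports are closed under composition.
Every edge belongs to some splitting, so by strong connectivity any vertex can be sent to any other by a transport.

\section{The core of a chain}
\label{sec:core}

In this section, we show that transports are independent of their splittings up to stability, and use this to define the core.
We fix a chain $G$ throughout.

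\subsection{Stability}

\begin{definition}
    Vertices $x, y \in F(I)$ are \emph{mergeable} if $gx = gy$ for some transport $g$.
    They form a \emph{stable} pair, written $x \equiv y$, if $gx$ and $gy$ are mergeable for every transport $g$ with domain $F(I)$.
    The chain is \emph{reduced} if $x \equiv y$ implies $x = y$.
\end{definition}

\begin{lemma}
\label{lemma:stability}
    Stability is an equivalence relation preserved by transports.
    Each non-empty finite subset of a stability class is sent to a single vertex by some transport.
\end{lemma}
\begin{proof}
    Reflexivity, symmetry, and preservation follow from the definition.
    Suppose that $x \equiv y \equiv z$, and let $g$ be a transport.
    Choose $g'$ with $g'gx = g'gy$.
    Then $g'gy$ and $g'gz$ are mergeable, and hence so are $gx$ and $gz$.

    For the last statement, merge two elements of the subset.
    The image is a smaller subset of a stability class, so we may continue by induction.
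\end{proof}

\subsection{Altering a splitting at one vertex}

Call a subset of some $F(I)$ \emph{separated} if no two of its distinct elements are mergeable.
A transport maps a separated set injectively onto a separated set.
Positive recurrence bounds the size of these sets, even when $G$ is infinite.

\begin{lemma}
\label{lemma:bounded}
    For any vertex $v$, a separated set has at most $1/\pi_G(v)$ elements.
\end{lemma}
\begin{proof}
    Place a walker at each of $k$ distinct vertices $x_1, \dots, x_k$ of a separated set.
    At each step, choose a type $u$ leaving their common bisimilarity class, with probability $d(u)p(u)$.
    Then move each walker along a uniformly chosen edge of type $u$.
    Edges of one type with distinct sources belong to a common splitting, so the walkers always occupy a separated set of size $k$.

    Each walker performs the random walk on $G$, whose transition matrix we call $P$.
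    At most one walker is at $v$ at any time, so $\sum_{i=1}^{k} P^n(x_i, v) \leq 1$ for all $n$.
    Taking Ces\`aro limits gives $k\,\pi_G(v) \leq 1$.
\end{proof}

\begin{theorem}
\label{theorem:exchange}
    If $e$ and $e'$ are edges of the same type and $s(e) \equiv s(e')$, then $t(e) \equiv t(e')$.
\end{theorem}
\begin{proof}
    If the sources are distinct, then $e$ and $e'$ belong to a common splitting, and Lemma~\ref{lemma:stability} applies.
    Suppose that both edges have source $v$, and put $x = t(e)$ and $y = t(e')$.

    By Lemma~\ref{lemma:bounded}, there is a separated set $A$ of the largest possible size, taken over all bisimilarity classes.
    After applying a transport, we may assume that $v \in A$.
    Choose a splitting $\sigma$ with $\sigma(v) = e$, and let $\sigma'$ agree with $\sigma$ except that $\sigma'(v) = e'$.
    Put $Q = t\sigma(A \setminus \{v\})$.

    For any transport $g$ defined at $x$ and $y$, the sets
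    \[
        g\,t\sigma(A) = g(Q) \cup \{gx\}
        \qquad\text{and}\qquad
        g\,t\sigma'(A) = g(Q) \cup \{gy\}
    \]
    are separated and have size $|A|$.
    If $gx$ and $gy$ were not mergeable, the union of these sets would be separated and have size $|A| + 1$.
    This contradicts the choice of $A$, so $x \equiv y$.
\end{proof}

\subsection{The core}

Let $a \subseteq F(I)$ be a stability class, and let $u$ be a type leaving $I$.
By Theorem~\ref{theorem:exchange}, all edges of type $u$ that start in $a$ end in one stability class, which we denote by $a \cdot u$.

\begin{definition}
    The \emph{core} of $G$ is the weighted graph $\core G$ whose vertices are the stability classes.
    For each class $a \subseteq F(I)$ and each type $u$ leaving $I$, it has $d(u)$ edges $a \to a \cdot u$ of weight $p(u)$.
\end{definition}

For each vertex $x$, in a class $a$ say, and each type $u$ leaving $\tau x$, choose a bijection from the edges of type $u$ leaving $x$ to the corresponding $d(u)$ edges leaving $a$.
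Any such choices define a graph morphism $G \to \core G$, which we call a \emph{projection}.
All projections agree on vertices.

\begin{proposition}
\label{proposition:core}
    The core of $G$ is a reduced chain, and every projection is a covering.
    If $G$ is reduced, then $G \cong \core G$.
\end{proposition}
\begin{proof}
    A projection $c$ preserves weights and is bijective on the edges leaving each vertex.
    Thus the core is strongly connected, and the image of $\pi_G$ is a stationary probability vector.
    So the core is a chain and $c$ is a covering.
    In particular, $c$ preserves types.

    The only transport of the core along a type $u$ is $a \mapsto a \cdot u$.
    Hence $c$ intertwines each transport of $G$ with the unique transport of the core along the same path.
    Suppose that $cx \equiv cy$, and let $g$ be a transport of $G$ defined at $x$ and $y$.
    There is then a transport $g'$ with $cg'gx = cg'gy$.
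    This says that $g'gx \equiv g'gy$, so $gx$ and $gy$ are mergeable.
    Therefore $x \equiv y$, and $cx = cy$.

    Finally, if $G$ is reduced, then $c$ is a covering that is bijective on vertices, and so it is an isomorphism.
\end{proof}

\section{The classification of one-sided Markov shifts}
\label{sec:classification}

In this section, we construct an isomorphism from the shift of a chain to the shift of its core.
We then show that a reduced chain can be recovered from its shift, and deduce the main theorem.

\subsection{Coding onto the core}

A projection need not be invertible.
We obtain an invertible covering by switching between several projections, according to a rule that reads a bounded part of the past.

\begin{theorem}
\label{theorem:coding}
    For every chain $G$, there is an integer $L \geq 1$ and an invertible covering $G^{[L]} \to \core G$.
\end{theorem}
\begin{proof}
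    Put $N = \core G$.
    If every weight is $1$, then $G$ is a finite cycle, which is reduced, and the result is clear.
    We therefore assume that some edge has weight less than $1$.

    \smallskip
    \emph{Step 1: a collapsing sequence of projections.}
    Fix a stability class $a$.
    Since $\pi_N(a) = \sum_{x \in a} \pi_G(x)$, there is a finite set $A \subseteq a$ with $\pi_G(A) > \pi_N(a)/2$.
    By Lemma~\ref{lemma:stability}, there are splittings $\sigma_1, \dots, \sigma_\ell$, with $\ell \geq 1$, whose transport sends $A$ to a single vertex $y$.
    For $x \in A$, let $\gamma_x$ be the path from $x$ to $y$ that follows these splittings.

    Choose a path $w = w_1 \cdots w_\ell$ from $a$ in $N$ with the same sequence of types.
    For each $j$, choose a projection $c_j$ such that $c_j(\sigma_j(x)) = w_j$ for all $x$ in the class $s(w_j)$.
    Then $c_j$ sends the $j$th edge of every $\gamma_x$ to $w_j$.
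    Fix one further projection $c$, chosen arbitrarily.

    \smallskip
    \emph{Step 2: early repetitions are rare.}
    Let $n$ be a large integer, and put $L = n + \ell$ and $m = L + \ell$.
    For $\omega \in X_G$ and $i \geq 0$, let $b_i(\omega)$ be the path formed by the last $n$ edges of $c(T^i\omega)$.
    Define
    \[
        R_n = \{\omega \mid b_i(\omega) = b_m(\omega) \text{ for some } i \neq m \text{ with } 0 \leq i \leq 2L + \ell\}.
    \]
    We claim that $\mu_G(R_n) \to 0$ as $n \to \infty$.

    Fix $i \neq m$, and put $k = \min(i, m)$.
    If $b_i(\omega) = b_m(\omega)$, then each edge of $b_k(\omega)$ equals the edge $|i - m|$ places earlier in $c(\omega)$.
    So, given $T^{k+n}\omega$, at most one value of $b_k(\omega)$ is compatible with this equality.
    By \eqref{equation:markov}, the conditional probability of that value is at most its weight.
    The event that $b_i = b_m$ and $p(b_m) \leq n^{-2}$ therefore has measure at most $n^{-2}$, and
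    \[
        \mu_G(R_n) \leq \frac{2L + \ell}{n^2} + \mu_G\{\omega \mid p(b_m(\omega)) > n^{-2}\}.
    \]
    The first term tends to $0$.
    The second is unchanged if $b_m$ is replaced by $b_0$.
    By the ergodic theorem, a fixed edge of weight less than $1$ occurs with positive frequency, so $p(b_0(\omega))$ decays exponentially in $n$ for almost every $\omega$.
    This proves the claim.

    \smallskip
    \emph{Step 3: the marker.}
    Let $E$ be the set of paths $\omega_0 \gamma_x z$ such that $x = t\omega_0$ lies in $A$ and $z$ has length $L$.
    Its measure is $\pi_G(A)\,p(w)$, which does not depend on $n$.
    By Step~2, we may fix $n$ so that
    \[
        \mu_G(E \setminus R_n) > \tfrac{1}{2}\,\pi_N(a)\,p(w)
        = \tfrac{1}{2} \sum_{h,\, \bar z} \mu_N[h w \bar z].
    \]
    Here $h$ ranges over the paths of length $n$ in $N$ that end at $a$, and $\bar z$ over those of length $L$ that start at $tw$.
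    Partition $E \setminus R_n$ according to the values $h = b_m(\omega)$ and $\bar z = c(z)$.
    For some pair $(h, \bar z)$, which we now fix, the corresponding part $E'$ satisfies
    \begin{equation}
    \label{equation:marker}
        \mu_G(E') > \tfrac{1}{2}\,\mu_N[h w \bar z].
    \end{equation}

    \smallskip
    \emph{Step 4: the covering.}
    To each path $\delta$ of length $L$ in $G$, we assign a projection $c_\delta$.
    Consider the integers $j \in \{1, \dots, \ell\}$ such that $c(\delta)$ ends in $h$ once its last $j - 1$ edges are deleted.
    If there are any, put $c_\delta = c_j$ for the largest of them.
    Otherwise put $c_\delta = c$.

    Define $f \colon G^{[L]} \to N$ by sending a vertex $\delta$ to the class of $t\delta$, and an edge $\delta e$ to $c_\delta(e)$.
    This is a covering, because the projections are coverings that agree on vertices.

    Identify $X_{G^{[L]}}$ with $X_G$, and let $\omega = \omega_0 \gamma_x z$ lie in $E'$.
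    The projection applied to the $k$th edge from the end of $\omega$ is determined by which of $b_k(\omega), \dots, b_{k+\ell-1}(\omega)$ equal $h$.
    Since $\omega \notin R_n$, the only index $i \leq 2L + \ell$ with $b_i(\omega) = h$ is $m$.
    Thus, for $k \leq 2L$, the projection $c_j$ is applied when $k = m - j + 1$, which is the position of the $j$th edge of $\gamma_x$.
    At the other positions, $c$ is applied.
    The last $2L$ edges of $f\omega$ are therefore $h w \bar z$.

    The terminal vertex of $\omega$ in $G^{[L]}$ is the path $z$.
    This is the unique lift of $\bar z$ along $c$ that starts at $y$, so it is the same for all $\omega \in E'$.
    By \eqref{equation:marker} and Lemma~\ref{lemma:majority}, the covering $f$ is invertible.
\end{proof}

\subsection{Rigidity of reduced chains}

\begin{definition}
    A measure-preserving map $\Theta \colon X_G \to X_H$ that commutes with $T$ is \emph{tree-adapted} if, for almost every $\omega$, it restricts to a bijection $T^{-1}\omega \to T^{-1}\Theta\omega$ preserving the weight of the last edge.
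\end{definition}

Coverings induce tree-adapted maps, and tree-adapted maps compose.
Every isomorphism is tree-adapted, since it preserves the conditional measures on the fibres of $T$.

\begin{theorem}
\label{theorem:rigidity}
    Let $\Theta \colon X_G \to X_H$ be tree-adapted, where $H$ is reduced.
    Then there is a covering $f \colon G \to H$ such that $t(\Theta\omega) = f(t\omega)$ almost everywhere.
\end{theorem}
\begin{proof}
    Put $\varphi(\omega) = t(\Theta\omega)$, and let $\nu(x, y)$ be the measure of the set
    \[
        E_{x,y} = \{\omega \mid t\omega = x,\ \varphi(\omega) = y\}.
    \]
    Write $x \mathrel{\mathcal{R}} y$ if $\nu(x, y) > 0$.
    Each vertex of $G$ is related to at least one vertex of $H$.

    Suppose that $x \mathrel{\mathcal{R}} y$.
    For almost every $\omega \in E_{x,y}$, the equation $\Theta(\omega e) = \Theta(\omega) e'$ defines a weight-preserving bijection $e \mapsto e'$ between the edges leaving $x$ and those leaving $y$.
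    Also $t(e) \mathrel{\mathcal{R}} t(e')$, because $t\omega \mathrel{\mathcal{R}} \varphi(\omega)$ holds almost everywhere.
    So $\mathcal{R}$ is a bisimulation, and $\Theta$ preserves the types of edges almost everywhere.

    As $H$ is reduced, Theorem~\ref{theorem:exchange} shows that the end of a path in $H$ is determined by its start $y$ and its sequence of types $u$.
    Denote this end by $y \cdot u$.
    For almost every $\omega \in E_{x,y}$ and every path $\gamma$ from $x$, we then have
    \begin{equation}
    \label{equation:equivariance}
        \varphi(\omega\gamma) = y \cdot \tau(\gamma).
    \end{equation}

    The function $\varphi$ is measurable and takes countably many values.
    Hence there are functions $\varphi_k$, depending only on the last $k$ edges of a path, such that $\varepsilon_k = \mu_G\{\varphi \neq \varphi_k\}$ tends to $0$.
    By \eqref{equation:markov} and \eqref{equation:equivariance}, the paths $\gamma$ of length $k$ from $x$ with $y \cdot \tau(\gamma) \neq \varphi_k(\gamma)$ have total weight at most $\varepsilon_k / \nu(x, y)$.

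    Now suppose that $x \mathrel{\mathcal{R}} y$ and $x \mathrel{\mathcal{R}} y'$.
    The paths $\gamma$ of length $k$ from $x$ with $y \cdot \tau(\gamma) \neq y' \cdot \tau(\gamma)$ then have total weight tending to $0$.
    Any sequence of types $u$ starting at $\tau x$ is realised by a path from $x$, and the extensions of this path to length $k$ have a fixed positive total weight.
    For large $k$, one such extension $\gamma$ must satisfy $y \cdot \tau(\gamma) = y' \cdot \tau(\gamma)$.
    So $y \cdot u$ and $y' \cdot u$ are mergeable for every $u$.
    Thus $y \equiv y'$, and $y = y'$ because $H$ is reduced.

    The relation $\mathcal{R}$ is therefore the graph of a function $f$ on vertices.
    Since it is a bisimulation, $f$ extends to a covering.
\end{proof}

\subsection{Main theorem: the core is a complete invariant}

\begin{theorem}
\label{theorem:main}
    Let $G$ and $H$ be chains.
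    \begin{enumerate}[label=\textup{(\alph*)}]
        \item There is an isomorphism $X_G \cong X_{\core G}$ given by a sliding block code.
        \item There is an isomorphism $X_G \cong X_H$ if and only if $\core G \cong \core H$ as weighted graphs.
        \item There is a tree-adapted map $X_G \to X_H$ if and only if there is a covering $\core G \to \core H$.
    \end{enumerate}
\end{theorem}
\begin{proof}
    Part (a) is Theorem~\ref{theorem:coding}.
    By (a) and Proposition~\ref{proposition:core}, it is enough to prove the other parts when $G$ and $H$ are reduced.
    Part (c) then follows from Theorem~\ref{theorem:rigidity}.

    For (b), isomorphic chains clearly have isomorphic shifts.
    Conversely, apply Theorem~\ref{theorem:rigidity} to an isomorphism $X_G \to X_H$ and to its inverse.
    Every vertex has positive stationary probability, so the two resulting coverings are mutually inverse on vertices.
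    A covering that is bijective on vertices is an isomorphism of weighted graphs.
\end{proof}

\section{Examples and applications}
\label{sec:examples}

\subsection{Deciding isomorphism in polynomial time}

The construction of the core uses the weights only to test whether two of them are equal.

\begin{theorem}
    Let $G$ and $H$ be finite chains with $m$ edges in total.
    Whether $X_G \cong X_H$ can be decided with $O(m^2 \log m)$ operations, where testing two weights for equality counts as one operation.
\end{theorem}
\begin{proof}
    There are at most $m$ vertices.
    First number the distinct weights, using $O(m^2)$ tests.
    To compute bisimilarity on the disjoint union, start from the partition with one block.
    Repeatedly split the blocks according to the multiset of pairs (weight, block of target) on the outgoing edges.
    There are at most $m$ rounds, each costing $O(m \log m)$.

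    For each chain, form a graph whose vertices are the pairs $(x, y)$ of bisimilar vertices.
    When $x \neq y$, draw an arrow $(x, y) \to (t(e), t(e'))$ for each pair of edges $e$ and $e'$ of the same type leaving $x$ and $y$.
    This graph has size $O(m^2)$.
    A pair is mergeable exactly when it can reach the diagonal.
    It is stable exactly when it cannot reach a pair that is not mergeable.
    Two backward searches therefore give the stability relation, and hence the core.

    In a core, the target of an edge is determined by its source and its type.
    So an isomorphism of cores is determined on vertices by the image of a single vertex.
    There are at most $m$ candidate images, and each can be checked by a traversal costing $O(m \log m)$.
    The result now follows from Theorem~\ref{theorem:main}.
\end{proof}

A shift given by a rational stochastic matrix is converted to a chain by reversing time, which only requires solving a linear system.
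Isomorphism of such shifts is therefore decidable in time polynomial in the length of the input.

\subsection{Bernoulli shifts and finite presentations}

The one-sided Bernoulli shifts are the shifts of chains with a single vertex.
The next result recovers a criterion of the kind studied in \cite{Rosenblatt, Rubshtein}.

\begin{corollary}
    The shift $X_G$ is isomorphic to a one-sided Bernoulli shift if and only if both of the following hold:
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item all vertices have the same multiset of outgoing weights;
        \item any two vertices are joined to a common vertex by two paths with the same sequence of weights.
    \end{enumerate}
\end{corollary}
\begin{proof}
    By Theorem~\ref{theorem:main}, the shift is Bernoulli exactly when the core has one vertex.
    Condition (a) says that there is one bisimilarity class.
    Given this, condition (b) says that every pair is mergeable, since two paths may be truncated where they first meet.
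    If every pair is mergeable, then every pair is stable.
\end{proof}

\begin{corollary}
    Every chain $H$ with $X_H \cong X_G$ covers $\core G$.
    In particular, $X_G$ is isomorphic to the shift of a finite chain if and only if $\core G$ is finite.
\end{corollary}
\begin{proof}
    The chain $H$ covers $\core H \cong \core G$, and $X_G \cong X_{\core G}$.
\end{proof}

\subsection{Random walks on finite groups}

Let $\lambda$ be a probability measure on a finite group $\Gamma$, whose support generates $\Gamma$.
Let $G$ be the chain on $\Gamma$ with an edge $x \to xg$ of weight $\lambda(g)$ for each $g$ in the support.

\begin{proposition}
    The stability classes of $G$ are the cosets of the normal subgroup $\Lambda$ generated by the elements $g^{-1}g'$ with $\lambda(g) = \lambda(g') > 0$.
\end{proposition}
\begin{proof}
    Left translations are automorphisms of $G$, so all vertices are bisimilar and stability is left invariant.
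    The support generates $\Gamma$ as a monoid, so right translations are transports and stability is right invariant.
    Its classes are therefore the cosets of a normal subgroup, which contains $\Lambda$ by Theorem~\ref{theorem:exchange}.

    Conversely, every transport induces a right translation of $\Gamma / \Lambda$.
    Elements of distinct cosets of $\Lambda$ are thus not mergeable.
\end{proof}

Two such walks consequently have isomorphic one-sided shifts exactly when the induced weighted Cayley multigraphs on their quotients $\Gamma / \Lambda$ are isomorphic.

\begin{example}
    Fix $0 < q < 1/2$ with $q \neq 1/3$.
    For $n \geq 3$, consider the walk on $\mathbb{Z}/n$ that steps by $+1$ and by $-1$ with probability $q$ each, and otherwise stays in place.
    Here $\Lambda$ is generated by $2$.
    For every odd $n$, the shift is Bernoulli.
    For even $n$, the shifts are all isomorphic to one another, and none is Bernoulli.
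\end{example}

\subsection{The \texorpdfstring{$O(G)$}{O(G)} and bunchy factor conjectures}

In this subsection, a \emph{graph} is finite and strongly connected, with at least one edge.
We regard it as a chain by giving equal weights to the edges leaving each vertex.
Coverings are then the \emph{right-resolvers} of symbolic dynamics.

A covering $G \to H$ is \emph{synchronising} if, for each vertex of $H$, some path from that vertex sends its whole fibre to a single vertex of $G$.
We then call $H$ a \emph{synchronising factor} of $G$.
A graph is \emph{minimal} if it is isomorphic to each of its synchronising factors.
It is \emph{bunchy} if edges with the same source and the same type have the same target.

\begin{lemma}
\label{lemma:synchronising}
    A covering of graphs is synchronising if and only if it is invertible.
\end{lemma}
\begin{proof}
    A synchronising covering is invertible by Lemma~\ref{lemma:majority}.

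    Conversely, let $f$ be invertible.
    Then $t\omega$ is a measurable function of $f\omega$.
    So it agrees with a function $\varphi_k$ of the last $k$ edges of $f\omega$ outside a set of measure $\varepsilon_k$, where $\varepsilon_k \to 0$.
    For a vertex $x$, the paths $\gamma$ of length $k$ from $fx$ with $x \cdot \gamma \neq \varphi_k(\gamma)$ have total weight at most $\varepsilon_k / \pi_G(x)$.
    Fibres are finite, so for large $k$ some $\gamma$ sends the whole fibre to $\varphi_k(\gamma)$.
\end{proof}

\begin{corollary}
\label{corollary:blocks}
    For every graph $G$, some block graph $G^{[L]}$ has both $G$ and the bunchy graph $\core G$ as synchronising factors.
\end{corollary}
\begin{proof}
    Combine Theorem~\ref{theorem:coding} with Lemma~\ref{lemma:synchronising}.
\end{proof}

Statement (a) below is the $O(G)$ conjecture \cite{AMT}, and statement (b) is the bunchy factor conjecture \cite{MacDonald}.
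The implication from (b) to (a) is due to MacDonald.

\begin{theorem}
    The following statements are equivalent.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item Every graph has a unique minimal synchronising factor, up to isomorphism.
        \item Every graph has a bunchy synchronising factor.
        \item Every graph has its core as a synchronising factor.
    \end{enumerate}
\end{theorem}
\begin{proof}
    Synchronising coverings compose, by Lemma~\ref{lemma:synchronising}, and every graph has at least one minimal synchronising factor, by finiteness.
    We first note that a core is minimal.
    It has only one transport along each sequence of types, so the fibres of a synchronising covering out of it consist of stable pairs.
    These fibres are singletons, because the core is reduced.

    Assume (a), and let $H$ be a minimal synchronising factor of $G$.
    By Corollary~\ref{corollary:blocks}, both $H$ and $\core G$ are minimal synchronising factors of some $G^{[L]}$.
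    Hence $H \cong \core G$, which is bunchy, and (b) holds.

    Assume (b), and let $H$ be a bunchy synchronising factor of $G$.
    In $H$, a transport depends only on its sequence of types.
    Any projection $H \to \core H$ is therefore synchronising, by Lemma~\ref{lemma:stability}.
    Theorem~\ref{theorem:main} gives $\core H \cong \core G$, so (c) holds.

    Assume (c).
    Every minimal synchronising factor $H$ of $G$ then satisfies $H \cong \core H \cong \core G$, which proves (a).
\end{proof}

\end{document}
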